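\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\Box$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\sign}{sign}

\title{The exact time regularity for maximal $L^p$--$L^q$ regularity of non-autonomous Schr\"odinger type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_tu-\Delta u+m(t,\cdot)u=f$ on $\R^N$, where $m(t,\cdot)$ is comparable to a potential $0\le W\in L^1_{loc}$ and $|m(t,\cdot)-m(s,\cdot)|\le C\om(|t-s|)W$. For every $N$ and all $1<p,q<\infty$ we determine the moduli of continuity $\om$ which guarantee maximal $L^p$--$L^q$ regularity. If $N\ge2$, the critical H\"older exponent is $1-1/q$, and it is admissible exactly when $q\ge2$. This improves a theorem of Ouhabaz and Spina for $q\le2$ and corrects it for $q>2$. We also give a necessary and sufficient condition for each individual $W$. The Laplacian can be replaced in the latter result by any generator of a symmetric sub-Markovian semigroup.
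\end{abstract}

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{sch}
\left\{
\begin{array}{ll}
\partial_t u(t)-\Delta u(t)+m(t,\cdot)u(t)=f(t),& t\in [0,T], \\
u(0)=0 \end{array}\right.
\end{equation}
on $\R^N$. We suppose that there are $0\le W\in L^1_{loc}(\R^N)$, a modulus of continuity $\om$ and constants $c_1,c_2>0$ such that
\begin{equation}\label{hyp}
c_1W\le m(t,\cdot)\le c_2W,\qquad |m(t,\cdot)-m(s,\cdot)|\le c_2\,\om(|t-s|)\,W
\end{equation}
almost everywhere, for all $t\ne s$ in $[0,T]$. We ask for which $\om$ the problem has maximal $L^p$--$L^q$ regularity, that is, $\partial_tu\in L^p(0,T;L^q)$ whenever $f\in L^p(0,T;L^q)$. The difficulty is that the domain of $-\Delta+m(t,\cdot)$ may depend on $t$.

The question goes back to Ouhabaz and Spina \cite{OS}. They proved maximal regularity in Hilbert spaces for forms which are H\"older continuous in time of order $\beta>1/2$. This covers (\ref{sch}) for $q=2$ and $\om(r)=r^\beta$, and their Theorem 4.6 asserts the same conclusion for all $1<q<\infty$ (we refer to the arXiv version). The Hilbert space theory has since been refined. Haak and Ouhabaz \cite{HO} require only $\int_0^1\om(r)r^{-3/2}dr<\infty$. Dier and Zacher \cite{DZ} and Achache and Ouhabaz \cite{AO} work with fractional Sobolev regularity. H\"older continuity of order $1/2$ is not enough, as shown by Fackler \cite{F1} for symmetric forms and by Niebel \cite{Ni} for divergence form operators.

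Less time regularity is known to suffice under additional hypotheses. Arendt and Monniaux \cite{AM} and Ouhabaz \cite{O2} treat forms whose increments are of lower order. Carbonaro, Metafune and Spina \cite{CMS} treat reverse H\"older potentials. On Banach spaces there are the theorems of Portal and \v{S}trkalj \cite{PS} and Fackler \cite{F2}. These assume the Acquistapace--Terreni condition or the constancy of certain fractional domains in $L^q$.

We answer the question for all $N$, $p$ and $q$. Write $1/q'=1-1/q$ and $\Omega(r)=\int_r^1(\om(s)/s)^q\,ds$. We say that $\om$ satisfies \emph{condition $C(N,q)$} if the relevant line below holds, where $O$ refers to $r\to0$:
\begin{align*}
&N=1: && \int_0^1\Big(\frac{\om(r)}{r^{1/(2q')}}\Big)^q\,\frac{dr}r<\infty;\\
&N=2,\ q<2: && \int_0^{1/2}\Big(\frac{\Omega(r)}{|\log r|}\Big)^{\frac1{2-q}}\,\frac{dr}r<\infty;\\
&N=2,\ q\ge2: && \Omega(r)=O\big(|\log r|^{q-1}\big);\\
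&N\ge3,\ q<2: && \int_0^1\Big(\frac{\om(r)}{r^{1/q'}}\Big)^{\frac q{2-q}}\,\frac{dr}r<\infty;\\
&N\ge3,\ q\ge2: && \om(r)=O\big(r^{1/q'}\big).
\end{align*}
Our main result, Theorem \ref{main}, states that \emph{(\ref{sch}) has maximal $L^p$--$L^q$ regularity for all $W$ and $m$ satisfying (\ref{hyp}) if and only if $C(N,q)$ holds}. For $\om(r)=r^\beta$ the condition reads
\begin{equation}\label{holder}
\beta>\frac1{2q'}\ \ (N=1),\qquad \beta>\frac1{q'}\ \ (N\ge2,\ q<2),\qquad \beta\ge\frac1{q'}\ \ (N\ge2,\ q\ge2).
\end{equation}

Thus exponents below $1/2$ are allowed when $q<2$ or $N=1$. On $L^2$ the endpoint $\beta=1/2$ is allowed, in contrast with the examples of Fackler and Niebel. On the other hand, \cite[Theorem 4.6]{OS} is false when $N\ge2$ and $1/2<\beta<1/q'$. Its proof for $q>2$ uses the distributional identity $\partial_t(\sign(g)f)=\sign(g)\partial_tf$ of \cite[Lemma 4.4]{OS}, which omits the jumps at the sign changes of $g$. The Hilbert space theorem of \cite{OS} is not affected.

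We also settle the H\"older case for each single $W$. Put $H_c=1-\Delta+cW$ and let $0\le\beta<1$. By Theorem \ref{fixed}, \emph{all $m$ satisfying (\ref{hyp}) with $\om(r)=r^\beta$ give maximal regularity if and only if $H_c^{-\beta}WH_c^{-1}$ is bounded on $L^q$ for every $c>0$}. The case $\beta=0$ concerns potentials which are merely measurable in time. The criterion is then the maximal inequality studied by Shen \cite{Sh} and by Auscher and Ben Ali \cite{AB}.

For sufficiency we start from the representation formula of Acquistapace and Terreni \cite{AT}, as in \cite{HM,HO}. The new point is to estimate its commutator term by positivity rather than in operator norm. This reduces the problem to a stationary square function, which we treat by potential theory. For necessity we prescribe the solution and solve for the coefficient, as Fackler does in \cite{F1}. The oscillations in time are lacunary, as in \cite{Ni}, and the potentials are built on Cantor sets. In the last section we replace $\Delta$ by the generator of an arbitrary symmetric sub-Markovian semigroup.

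\bigskip
\noindent\textbf{Notation.} Throughout, $1<p,q<\infty$. The norms of $L^q$ and $L^p(0,T;L^q)$ are $\|\cdot\|_q$ and $\|\cdot\|_{p,q}$, and $|E|$ is the Lebesgue measure of $E$. We put
$$t_j=4^{-j}T,\qquad \tau_j=2\pi/t_j.$$
Sums over $j$ run over $j\ge1$ unless otherwise indicated. The positive constants $C,c$ may change from line to line and may depend on $T$.

\section{Background material}
\subsection{Autonomous equations}
Let $(X,\mu)$ be a $\sigma$-finite measure space. We call a non-negative self-adjoint operator $A$ on $L^2=L^2(X,\mu)$ \emph{sub-Markovian} if the operators $e^{-tA}$ are positive and contractive on $L^\infty$. They then form a strongly continuous contraction semigroup on $L^1$ and on every $L^q$. We use the same letter for all realizations of $A$. We shall need the following classical results.

\begin{teo}\label{known}
Let $B-1$ be sub-Markovian. The following hold with constants independent of $B$ and $X$.
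\begin{itemize}
\item[(a)] {\rm(Cowling \cite{Co})} There is $\vartheta_q=\vartheta_{q'}<\pi/2$ such that $\|\psi(B)\|_{q\to q}\le C\sup|\psi|$ for every bounded holomorphic function $\psi$ on the sector $|\arg z|<\vartheta_q$.
\item[(b)] {\rm(Stein \cite{St}, see also \cite{CDMY})} For $k=1,2$,
$$\Big\|\Big(\int_0^\infty|(sB)^ke^{-sB}h|^2\,\frac{ds}s\Big)^{1/2}\Big\|_q\le C\|h\|_q.$$
\item[(c)] {\rm(Lamberton \cite{La})} The operator $f\mapsto B\int_0^te^{-(t-s)B}f(s)\,ds$ is bounded on $L^p(0,T;L^q)$.
\end{itemize}
\end{teo}
The uniformity of the constants is automatic, since a countable direct sum of sub-Markovian operators is sub-Markovian.

Suppose that $|\psi(z)|\le C\min(|z|,|z|^{-1})^\alpha$ on the sector, for some $\alpha>0$. Applying (a) to $\sum_j\pm\psi(t_jz)$ and using Khintchine's inequality and duality, we get
\begin{equation}\label{LP}
\begin{split}
\Big\|\Big(\sum_j|\psi(t_jB)h|^2\Big)^{1/2}\Big\|_q&\le C\|h\|_q,\\
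\Big\|\sum_{j\le n}\psi(t_jB)h_j\Big\|_q&\le C\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_q.
\end{split}
\end{equation}
For $g\in L^p(0,T;L^q)$, extended by zero to negative times, put
$$Mg(t)=\sup_j\frac1{t_j}\int_0^{8t_j}|g(t-r)|\,dr,$$
the supremum being pointwise on $X$. The Fefferman--Stein inequality \cite{FS}, which passes from $\ell^q$ to $L^q$ through simple functions, gives
\begin{equation}\label{FS}
\|Mg\|_{p,q}\le C\|g\|_{p,q}.
\end{equation}

\subsection{Potentials and associated operators}
Fix a sub-Markovian operator $A$ with form $\fra$. A \emph{potential} is a measurable function $W:X\to[0,\infty)$ such that $V=D(\fra)\cap L^2(Wd\mu)$ is dense in $L^2$. For $A=-\Delta$ on $\R^N$, every $0\le W\in L^1_{loc}$ is a potential. The operator $A+W$ associated with the closed form $\fra(u,v)+\int Wu\overline v\,d\mu$ on $V$ is sub-Markovian, and its semigroup decreases when $W$ increases (see \cite[Chapter 2]{O1}). If $W_n\uparrow W$, then $(1+A+W_n)^{-1}\to(1+A+W)^{-1}$ strongly on $L^2$ by \cite{Si}, and hence on $L^q$ by interpolation. We write
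$$H_c=1+A+cW,\qquad H=H_1.$$

For $h\in L^q$ the function $WH^{-1}h$ need not lie in $L^q$, so we introduce a larger space. Fix a strictly positive $\varphi_0\in L^{q'}$ and put
$$\varphi=(\tfrac12+A)^{-1}\varphi_0,\qquad Y=L^1(\varphi\,d\mu).$$
A resolvent of this kind preserves strict positivity. Indeed, if $\varphi=0$ on a set $E$ of finite measure, then $\int\varphi_0(\frac12+A)^{-1}\one_E\,d\mu=0$, and so $\mu(E)=0$. The space $L^q$ is continuously and densely embedded in $Y$. Part (ii) below is a weighted form of Kato's $L^1$ inequality \cite{Ka}.

\begin{lem}\label{Y}
Let $P$ be a potential and $B=1+A+P$.
\begin{itemize}
\item[(i)] $e^{-tB}$ extends to a positive strongly continuous semigroup on $Y$, of norm at most $e^{-t/2}$.
\item[(ii)] $\|PB^{-1}F\|_Y\le\|F\|_Y$ for $F\in Y$.
\item[(iii)] Let $F\in Y$ satisfy $|F|\le W|z|$ for some $z\in V$, and let $\Rp\lambda\ge0$. Then $(\lambda+H)^{-1}F$, computed in $Y$, is the variational solution $y\in V$ of $(\lambda+H)y=F$.
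\item[(iv)] Let $c_1W\le P\le c_2W$. If $z$ is in the $L^q$-domain of $B$, then it is in the $Y$-domain of $H$, and $Hz=Bz+(W-P)z$.
\end{itemize}
\end{lem}
{\sc Proof.} (i) follows from symmetry and $e^{-tB}\varphi\le e^{-t(1+A)}\varphi\le e^{-t/2}\varphi$.

(ii) Let $P_n=\min(P,n)$ and $0\le F\in L^q$. By domination and the resolvent identity,
$$(1+A)^{-1}P_nB^{-1}F\le(1+A)^{-1}P_n(1+A+P_n)^{-1}F\le(1+A)^{-1}F.$$
Integrate against $(1+A)\varphi=\varphi_0+\varphi/2\ge0$ and let $n\to\infty$. The general case follows by positivity and density.

(iii) Take sets $E_n\uparrow X$ of finite measure on which $F$ is bounded. The assertion holds for $\one_{E_n}F\in L^2\cap L^q$, and $\one_{E_n}F\to F$ both in $Y$ and in the antidual $V'$.

(iv) By (ii) and (iii), $B^{-1}g=H^{-1}(g+(W-P)B^{-1}g)$ for $g\in L^2\cap L^q$. Both sides are continuous from $L^q$ to $Y$.\qed

\subsection{Non-autonomous equations}
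A \emph{modulus} is a non-decreasing function $\om:(0,\infty)\to(0,\infty)$ such that $\om(r)/r$ is non-increasing. We denote by $\M(W,\om)$ the set of measurable functions $m$ on $[0,T]\times X$ which satisfy (\ref{hyp}) for some $c_1,c_2>0$. For such $m$ we write $m(t)=m(t,\cdot)$ and consider
\begin{equation}\label{problem}
\partial_tu(t)+(A+m(t))u(t)=f(t),\qquad u(0)=0.
\end{equation}

\begin{defi}
A \emph{solution} of (\ref{problem}) is a function $u\in W^{1,1}(0,T;L^q)$ with $u(0)=0$ such that, for a.e.\ $t$, $u(t)$ is in the $L^q$-domain of $A+m(t)$ and the equation holds. We write $A+m\in MR(p,q)$ if for each $f\in L^p(0,T;L^q)$ there is a solution with $\partial_tu\in L^p(0,T;L^q)$.
\end{defi}
Solutions are unique, since accretivity on $L^q$ gives $\frac d{dt}\|u(t)\|_q^q\le0$ when $f=0$. Multiplying $u$ and $f$ by $e^{-t}$, we may replace $A+m(t)$ by $1+A+m(t)$. We do so in the proofs.

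\section{Maximal regularity for a fixed potential}
In this section $A$ is any sub-Markovian operator and $W$ is any potential. By Lemma \ref{Y}, $H_c^{-\beta}WH_c^{-1}$ is a bounded positive operator from $L^q$ to $Y$ for $\beta\ge0$ and $c>0$.

\begin{teo}\label{fixed}
Let $0\le\beta<1$ and $\om(r)=r^\beta$. The following are equivalent.
\begin{itemize}
\item[(i)] $A+m\in MR(p,q)$ for every $m\in\M(W,\om)$.
\item[(ii)] $H_c^{-\beta}WH_c^{-1}$ is bounded on $L^q$ for every $c>0$.
\end{itemize}
\end{teo}

We deduce the theorem from two propositions on general moduli, which will be used again in the next section. The first gives a sufficient condition.

\begin{prop}\label{suff}
Let $\om$ be a modulus with $\om(r)=O(r^\alpha)$ as $r\to0$, for some $\alpha>0$. Suppose that
\begin{equation}\label{S}
\Big\|\Big(\sum_j\big|\om(t_j)\,e^{-t_jH}WH^{-1}h\big|^2\Big)^{1/2}\Big\|_q\le C\|h\|_q,\qquad 0\le h\in L^q.
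\end{equation}
Then $A+m\in MR(p,q)$ for every $m\in\M(W,\om)$ with $m\ge W$.
\end{prop}

Given such an $m$, let $m_n=m$ where $W\le n$ and $m_n=W$ elsewhere. Then $W\le m_n\uparrow m$, and the $m_n$ satisfy (\ref{hyp}) uniformly in $n$. The operator $B_n(t)=1+A+m_n(t)$ is the sum of $H$ and a bounded operator which depends H\"older continuously on $t$.

We begin with a lemma. Estimates of this type are usually obtained from operator-valued pseudo-differential operators \cite{HM,PS,F2}; we give a direct proof.

\begin{lem}\label{L}
For $f\in C_c^1((0,T);L^q)$ put $Lf(t)=B_n(t)\int_0^te^{-(t-s)B_n(t)}f(s)\,ds$. Then $\|Lf\|_{p,q}\le C\|f\|_{p,q}$, with $C$ independent of $n$.
\end{lem}
{\sc Proof.} We drop the index $n$. Let $L_\sigma$ be the operator of Theorem \ref{known}(c) for $B(\sigma)$, so that $Lf(t)=L_tf(t)$. For $|\arg z|\le3\pi/4$,
$$\|W^{1/2}(z+B(\sigma))^{-1}\|_{2\to2}\le\|B(\sigma)^{1/2}(z+B(\sigma))^{-1}\|_{2\to2}\le C|z|^{-1/2}.$$
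The resolvent identity and (\ref{hyp}) therefore give, for $|\sigma-\sigma'|\le\ell$,
$$\|(z+B(\sigma))^{-1}-(z+B(\sigma'))^{-1}\|_{2\to2}\le C\om(\ell)/|z|.$$
The symbol of $L_\sigma$ is $1-i\tau(i\tau+B(\sigma))^{-1}$. Plancherel's theorem and Cauchy's formula now yield
\begin{equation}\label{diff}
\begin{split}
\|(L_\sigma-L_{\sigma'})f\|_{p,q}&\le C\om(\ell)^\theta\|f\|_{p,q},\\
\|B(\sigma)e^{-rB(\sigma)}-B(\sigma')e^{-rB(\sigma')}\|_{q\to q}&\le C\om(\ell)^\theta/r
\end{split}
\end{equation}
for $p=q=2$ and $\theta=1$. By Theorem \ref{known}, (\ref{diff}) holds for all $p,q$ with $\theta=0$. By interpolation it holds for all $p,q$ with some $\theta=\theta(p,q)>0$.

Let $\ell_k=2^{-k}T$, $\sigma_k(t)=\ell_k\lfloor t/\ell_k\rfloor$ and $D_kf(t)=(L_{\sigma_k(t)}-L_{\sigma_{k-1}(t)})f(t)$. Since $L_\sigma f(t)=\int_0^t(1-e^{-(t-s)B(\sigma)})f'(s)\,ds$ is continuous in $\sigma$, we have
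$$Lf(t)=L_0f(t)+\sum_{k\ge1}D_kf(t).$$
On a dyadic interval $I$ of length $\ell_k$, the functions $\sigma_k$ and $\sigma_{k-1}$ are constant and differ by at most $\ell_k$. Split $f$ into its restriction to $I\cup(I-\ell_k)$ and a remainder. Apply the first estimate in (\ref{diff}) to the former and the second to the latter. Summing $p$-th powers over $I$ and using Young's inequality, we obtain
$$\|D_kf\|_{p,q}\le C\om(\ell_k)^\theta\Big(1+\int_{\ell_k}^T\frac{dr}r\Big)\|f\|_{p,q}\le C(1+k)2^{-k\alpha\theta}\|f\|_{p,q}.$$
This is summable in $k$.\qed

\noindent{\sc Proof of Proposition \ref{suff}.} By Theorem \ref{known}(c) and bounded perturbation, the problem $\partial_tu+B_n(t)u=f$, $u(0)=0$, has a solution $u=u_n\in W^{1,p}(0,T;L^q)$ which depends continuously on $f$. We claim that
\begin{equation}\label{apriori}
\|\partial_tu_n\|_{p,q}\le C\|f\|_{p,q}
\end{equation}
with $C$ independent of $n$. We may assume that $f\in C_c^1((0,T);L^q)$.

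Choose a constant $\kappa\ge m_n-W$ and write the equation as
$$\partial_tu+(H+\kappa)u=f+(\kappa-m_n+W)u.$$
The last coefficient lies in $[0,\kappa]$. Iterating Duhamel's formula, we get
\begin{equation}\label{dom}
|u(t)|\le\int_0^te^{-(t-s)H}|f(s)|\,ds=H^{-1}g(t),\qquad \|g\|_{p,q}\le C\|f\|_{p,q},
\end{equation}
where $g$ is given by Theorem \ref{known}(c).

Fix $t$, write $B=B_n(t)$, and extend $u$ by zero to negative times. Integrating the derivative of $s\mapsto e^{-(t-s)B}u(s)$ gives $Bu(t)=Lf(t)+Q(t)$, where
$$Q(t)=\int_0^tBe^{-rB}\big[(m_n(t)-m_n(t-r))u(t-r)\big]\,dr.$$
For fixed $n$ this integral converges absolutely in $L^q$. We split it along the intervals $I_j=(2t_j,8t_j]$. For $r\in I_j$ we factor $Be^{-rB}=Be^{-(r-t_j)B}e^{-t_jB}$, and we use
$$\big|e^{-t_jB}\big[(m_n(t)-m_n(t-r))u(t-r)\big]\big|\le C\om(t_j)\,e^{-t_jH}\big(W|u(t-r)|\big).$$
Let $\|\zeta\|_{q'}\le1$ and put
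$$\Phi_j=\Big(\int_{t_j}^{7t_j}\big(|sBe^{-sB}\zeta|^2+|(sB)^2e^{-sB}\zeta|^2\big)\frac{ds}s\Big)^{1/2}.$$
The fundamental theorem of calculus gives $|Be^{-sB}\zeta|\le C\Phi_j/t_j$ for $t_j\le s\le7t_j$. By Theorem \ref{known}(b), $\|(\sum_j\Phi_j^2)^{1/2}\|_{q'}\le C$. By (\ref{dom}),
$$\frac1{t_j}\int_{I_j}|u(t-r)|\,dr\le H^{-1}Mg(t).$$
The right-hand side does not depend on $j$. By the symmetry of $B$, the Cauchy--Schwarz and H\"older inequalities, and (\ref{S}),
$$\Big|\int Q(t)\zeta\,d\mu\Big|\le C\sum_j\int\Phi_j\;\om(t_j)\,e^{-t_jH}WH^{-1}Mg(t)\,d\mu\le C\|Mg(t)\|_q.$$
Now (\ref{FS}) and Lemma \ref{L} prove (\ref{apriori}).

A subsequence of $(u_n)$ converges weakly in $W^{1,p}(0,T;L^q)$ to some $u$ with $u(0)=0$. For $\zeta\in L^{p'}(0,T;L^{q'})$, dominated convergence shows that $B_n(\cdot)^{-1}\zeta\to(1+A+m(\cdot))^{-1}\zeta$ in norm. Testing the identity $u_n=B_n(\cdot)^{-1}(f-\partial_tu_n)$ against $\zeta$ and passing to the limit, we find $u=(1+A+m(\cdot))^{-1}(f-\partial_tu)$. Hence $u$ is the required solution.\qed

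The second proposition goes in the opposite direction.

\begin{prop}\label{nec}
Let $\om$ be a modulus and let $d_j\ge0$ satisfy
\begin{equation}\label{adm}
\sum_jd_j\min(1,r/t_j)\le C\om(r),\qquad 0<r\le T.
\end{equation}
Let $h\in L^q$ be strictly positive, $U=H_{1/2}^{-1}h$ and $y_j=(i\tau_j+H)^{-1}(WU)$. There exist $m\in\M(W,\om)$ and $f\in C([0,T];L^q)$ such that, if (\ref{problem}) has a solution, then
$$\Big(\sum_j|d_j\tau_jy_j|^2\Big)^{1/2}\in L^q.$$
\end{prop}
{\sc Proof.} We have $U>0$ a.e.\ and $\nu:=WU\in Y$. Lemma \ref{Y}(iv) gives $U=H^{-1}(h+\nu/2)$, and therefore
\begin{equation}\label{2U}
|y_j|\le H^{-1}\nu\le2U.
\end{equation}
Put $b(t)=\kappa\sum_jd_j\cos(\tau_jt)$, with $\kappa>0$ so small that $|b|\le1/20$. This function is continuous and has period $T/4$. By (\ref{adm}), $|b(t)-b(s)|\le C\om(|t-s|)$. Let
$$v(t)=\int_0^\infty b(t-r)e^{-rH}\nu\,dr=\kappa\sum_jd_j\Rp(e^{i\tau_jt}y_j).$$
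By (\ref{2U}), $v$ is continuous with values in $L^q$, and
$$|v(t)|\le U/10,\qquad |v(t)-v(s)|\le C\om(|t-s|)U.$$
Set $z=U+v$ and
$$m(t)=W\Big(1-\big(\tfrac12+b(t)\big)\frac U{z(t)}\Big).$$
Then $W/4\le m\le3W/4$ and $m\in\M(W,\om)$. In $Y$, the function $z$ is a mild solution of
$$\partial_tz+Hz=h+(\tfrac12+b)\nu=h+(W-m)z.$$
Hence $u(t)=tz(t)$ is a mild solution of
\begin{equation}\label{mild}
\partial_tu+Hu=f+(W-m)u,\qquad u(0)=0,
\end{equation}
with $f(t)=z(t)+th$.

Suppose that $\tilde u$ is a solution of $\partial_t\tilde u+(1+A+m(t))\tilde u=f$, $\tilde u(0)=0$. By Lemma \ref{Y}(ii) and (iv), $W\tilde u\in L^1(0,T;Y)$ and $\tilde u$ also solves (\ref{mild}) in $Y$. Put $w=\int_0^T|u-\tilde u|\,dt$. Duhamel's formula gives $w\le\frac34H^{-1}(Ww)$, and Lemma \ref{Y}(ii) gives $\|Ww\|_Y\le\frac34\|Ww\|_Y<\infty$. Thus $Ww=0$, and then $w=0$.

It follows that $v\in W^{1,1}(3T/4,T;L^q)$. The $L^2$ norm of an integrable function with lacunary Fourier series is bounded by a constant times its $L^1$ norm \cite[Chapter V, \S8]{Zy}. Applying this to $\partial_tv(\cdot,x)$ for a.e.\ $x$, we get
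$$\Big(\sum_j|d_j\tau_jy_j|^2\Big)^{1/2}\le C\int_{3T/4}^T|\partial_tv(t)|\,dt.$$
The right-hand side belongs to $L^q$.\qed

\noindent{\sc Proof of Theorem \ref{fixed}.} Neither statement changes when $W$ is multiplied by a positive constant.

Assume (ii). We may suppose that $m\ge W$. If $\beta>0$, then
$$t_j^\beta e^{-t_jH}WH^{-1}h=\psi(t_jH)H^{-\beta}WH^{-1}h,\qquad \psi(z)=z^\beta e^{-z}.$$
So (\ref{S}) follows from (\ref{LP}), and Proposition \ref{suff} applies. If $\beta=0$, then (\ref{dom}) gives $\|(m_n-W)u_n\|_{p,q}\le C\|f\|_{p,q}$, and (\ref{apriori}) follows from Theorem \ref{known}(c). The construction of $u_n$, the bound (\ref{dom}) and the passage to the limit need only measurability in $t$. Thus (i) holds in both cases.

Assume (i). It suffices to treat $c=1$. Let $h\in L^q$ be strictly positive, and let $\nu=WH_{1/2}^{-1}h$ and $y_j$ be as above. Since $WH^{-1}h\le\nu$, positivity and the closed graph theorem reduce (ii) to showing that $H^{-\beta}\nu\in L^q$. By strong continuity on $Y$ and Fatou's lemma, it is enough to bound $e^{-t_nH}H^{-\beta}\nu$ in $L^q$ uniformly in $n$.

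If $\beta>0$, then $d_j=t_j^\beta$ satisfies (\ref{adm}). With $\psi(z)=z^{-\beta}(2\pi i+z)(e^{-z}-e^{-4z})$ we have the telescoping identity
$$e^{-t_nH}H^{-\beta}\nu=H^{1-\beta}e^{-TH}H^{-1}\nu+\sum_{j\le n}\psi(t_jH)\,t_j^{\beta-1}y_j.$$
The bound follows from (\ref{2U}), (\ref{LP}) and Proposition \ref{nec}. If $\beta=0$, every summable sequence $d_j\ge0$ satisfies (\ref{adm}), so Proposition \ref{nec} forces $\sup_j\tau_j\|y_j\|_q<\infty$. Then $e^{-t_nH}\nu=(i\tau_n+H)e^{-t_nH}y_n$ is bounded in $L^q$.\qed

\section{The admissible moduli for Schr\"odinger operators}
We now take $A=-\Delta$ on $\R^N$. Let $G$ be the convolution kernel of $(1-\Delta)^{-1}$, and let $\D_j$ be the family of dyadic cubes of side $2^{-j}$. Put
$$\gamma=\frac1{2q'}\ \text{ if }N=1,\qquad\gamma=\frac1{q'}\ \text{ if }N\ge2,\qquad\delta=\min(\gamma,1-\gamma).$$

We first give the conditions $C(N,q)$ a common form. For $N\ge3$, let $\A_N$ be the set of non-negative sequences $a=(a_j)_{j\ge1}$ with $\sum_ja_j\le1$. Let $\A_2$ consist of the non-increasing sequences in $\A_3$, and $\A_1$ of the single sequence $a_j\equiv1$. For a non-negative sequence $\eps=(\eps_j)_{j\ge1}$ define
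$$[\eps]=\sup_{a\in\A_N}\Big(\sum_j\eps_j^qa_j^{q-1}\Big)^{1/q},\qquad \eps_j^*=\sup_{k\ge1}2^{-\delta|j-k|}\eps_k.$$

\begin{lem}\label{seq}
We have $\eps_j\le j^{1/q'}[\eps]$ and $[\eps^*]\le C[\eps]$. If $\om$ is a modulus and $\eps_j=4^{j\gamma}\om(t_j)$, then $C(N,q)$ holds if and only if $[\eps]<\infty$.
\end{lem}
{\sc Proof.} The first inequality is clear for $N=1$. For $N\ge2$, take $a=\frac1j\one_{[1,j]}$. Next,
$$\sum_j(\eps_j^*)^qa_j^{q-1}\le\sum_k\eps_k^q\sum_j2^{-\delta q|j-k|}a_j^{q-1}\le C\sum_k\eps_k^q(a_k^*)^{q-1}.$$
A fixed multiple of $a^*$ belongs to $\A_N$. Indeed, $a^*=a$ if $N=1$; otherwise $\sum a_k^*\le C$, and if $a$ is non-increasing then $a^*_{k+1}=\max(2^{-\delta}a_k^*,a_{k+1})\le a_k^*$. This proves the second inequality.

For the last assertion we discretize the integrals, using that $\om(r)$ is comparable to $\om(t_j)$ when $r$ is comparable to $4^{-j}$. The case $N=1$ is immediate. If $N\ge3$, then $[\eps]$ is the $\ell^\infty$ norm for $q\ge2$ and, by H\"older duality, the $\ell^{q/(2-q)}$ norm for $q<2$.

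Let $N=2$ and $\Omega_n=\sum_{j\le n}\eps_j^q$, which is comparable to $\Omega(4^{-n})$. Each $a\in\A_2$ is a combination of the sequences $\frac1n\one_{[1,n]}$ with the weights $n(a_n-a_{n+1})\ge0$, whose sum is at most $1$. For $q\ge2$, convexity therefore gives $[\eps]^q=\sup_nn^{1-q}\Omega_n$.

For $q<2$ we show that $[\eps]^q$ is comparable to the norm of $(\Omega_n/n)$ in $\ell^{1/(2-q)}$, the dual of $\ell^{1/(q-1)}$. This is a case of Sawyer's duality principle \cite{Sa}. The sequences $x_j=a_j^{q-1}$ are the non-negative non-increasing elements of the unit ball of $\ell^{1/(q-1)}$. From $x_j\le2\sum_{j/2\le n\le j}x_n/n$ we get $\sum_j\eps_j^qx_j\le2\sum_nx_n\Omega_{2n}/n$, which gives the upper bound. Conversely, for $0\le\xi\in\ell^{1/(q-1)}$ we have $\sum_n\xi_n\Omega_n/n=\sum_j\eps_j^qx_j$ with $x_j=\sum_{n\ge j}\xi_n/n$. This sequence is non-increasing, and its norm is at most $C\|\xi\|$ by the dual Hardy inequality.\qed

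We also need a semigroup version of Wolff's inequality (see \cite[Section 4.5]{AH} for the classical one).

\begin{lem}\label{wolff}
Let $B$ be sub-Markovian, $0\le\nu\in L^q$ and $0<w_{j+1}\le2^{-\delta}w_j$. Then
$$\Big\|\Big(\sum_j|w_je^{-t_jB}\nu|^2\Big)^{1/2}\Big\|_q^q\le C\sum_jw_j^q\|e^{-t_jB/2}\nu\|_q^q,$$
where $C$ depends only on $q$ and $\delta$.
\end{lem}
{\sc Proof.} Put $F_j=w_je^{-t_jB}\nu$, $g_j=e^{-t_jB/2}\nu$ and $\lambda_j=w_j\|g_j\|_q$. Then $\|F_j\|_q\le\lambda_j$, which settles the case $q\le2$.

Let $q>2$. Jensen's inequality gives $(e^{-t_jB}\nu)^{q-1}\le e^{-t_jB/2}(g_j^{q-1})$. Hence, for $k\ge j$,
$$\int F_j^{q-1}F_k\le w_j^{q-1}w_k\int g_j^{q-1}e^{-t_kB}g_j\le2^{-\delta(k-j)}\lambda_j^q.$$
With $\theta=q'/2<1$, H\"older's inequality yields
$$\int(F_jF_k)^{q/2}\le2^{-\delta\theta(k-j)}\lambda_j^{q\theta}\lambda_k^{q(1-\theta)}.$$
Fix an integer $n\ge q$. Then
$$\Big(\sum_jF_j^2\Big)^{q/2}\le\Big(\sum_jF_j^{q/n}\Big)^n\le n!\sum_{j_1\le\dots\le j_n}(F_{j_1}\cdots F_{j_n})^{q/n}.$$
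At most $(d+1)^{n-2}$ terms have $j_1=j$ and $j_n=j+d$. Apply H\"older's inequality to such a term, keeping $F_{j_1}F_{j_n}$ together. Its integral is at most $2^{-2\delta\theta d/n}\sum_{l=j}^{j+d}\lambda_l^q$. Summation over $j$ and $d$ finishes the proof.\qed

\begin{prop}\label{upper}
If $\om$ satisfies $C(N,q)$, then (\ref{S}) holds for every $0\le W\in L^1_{loc}(\R^N)$, with a constant independent of $W$.
\end{prop}
{\sc Proof.} Let $W_n=\min(W,n)$ and $H^{(n)}=1+A+W_n$. The functions $e^{-tH}W_nH^{-1}h$ increase to $e^{-tH}WH^{-1}h$ and are dominated by $e^{-tH^{(n)}}W_n(H^{(n)})^{-1}h$. We may therefore assume that $W$ is bounded.

Let $\nu=WH^{-1}h$, $\eps_j=4^{j\gamma}\om(t_j)$ and $w_j=4^{-j\gamma}\eps_j^*$. Then $w_j\ge\om(t_j)$ and $w_{j+1}\le2^{\delta-2\gamma}w_j\le2^{-\delta}w_j$. By the two lemmas it suffices to show that
\begin{equation}\label{goal}
\sum_jw_j^q\|e^{-t_jH/2}\nu\|_q^q\le C[\eps^*]^q\|h\|_q^q.
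\end{equation}

\emph{The case $N\ge3$.} Let $R_j=(4^j+H)^{-1}WH^{-1}$. We claim that
\begin{equation}\label{interp}
\big\|\big(4^{j/s}\|R_jh\|_s\big)_j\big\|_{\ell^{\max(s,s')}}\le C\|h\|_s,\qquad h\in L^s,\quad 1\le s\le\infty.
\end{equation}
If $0\le h\in L^1$ and $z=H^{-1}h$, then $\int Az\ge0$, because $e^{-tA}$ is a positive contraction on $L^1$. Hence $\int Wz\le\int h$. So $WH^{-1}$ is a contraction on $L^1$, and $H^{-1}W$ is a contraction on $L^\infty$. The first fact gives (\ref{interp}) for $s=1$. The second gives it for $s=\infty$, since $|R_jh|\le H^{-1}WH^{-1}|h|$.

For $s=2$, note that $\sum_j4^j(4^j+\lambda)^{-2}\le C/\lambda$ for $\lambda>0$, and that $W\le H$ in the sense of forms. Thus
$$\sum_j4^j\|R_jh\|_2^2\le C\|H^{-1/2}WH^{-1}h\|_2^2\le C\|h\|_2^2.$$
Complex interpolation on $[1,2]$ and on $[2,\infty]$ proves (\ref{interp}).

By Theorem \ref{known}(a), $\|e^{-t_jH/2}\nu\|_q\le C4^j\|R_jh\|_q$. The $j$-th term in (\ref{goal}) is therefore at most $C(\eps_j^*4^{j/q}\|R_jh\|_q)^q$. For $q\ge2$ we conclude by (\ref{interp}). For $q<2$ we first apply H\"older's inequality with $\frac1q=\frac{2-q}q+\frac1{q'}$.

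\emph{The cases $N=1,2$.} Write $\nu(Q)=\int_Q\nu$, and let $Q_j(x)$ be the cube of $\D_j$ containing $x$. Domination by the Gaussian kernel and Young's inequality on $\mathbb Z^N$ give
$$\|e^{-t_jH/2}\nu\|_q^q\le C2^{jN(q-1)}\sum_{Q\in\D_j}\nu(Q)^q.$$
Here $2^{jN(q-1)}=4^{j\gamma q}$. So the left-hand side of (\ref{goal}) is at most
\begin{equation}\label{wpot}
C\int\sum_j(\eps_j^*)^q\,\nu(Q_j(x))^{q-1}\,\nu(x)\,dx.
\end{equation}
Put $Z=G*h$. Since $0\le H^{-1}h=G*h-G*\nu$, we have $G*\nu\le Z$. The kernel $G$ is bounded below on bounded sets, and for $N=2$ we have $G(x)\ge c(1+\log^+(1/|x|))$ when $|x|\le2$. Consequently
$$\nu(Q_0(x))\le CZ(x),\qquad\text{and}\qquad\sum_j\nu(Q_j(x))\le CZ(x)\ \text{ if }N=2.$$
The numbers $\nu(Q_j(x))$ do not increase with $j$. By the definition of $\A_N$, the sum in (\ref{wpot}) is at most $C[\eps^*]^qZ(x)^{q-1}$. Finally, since $2q>N$, the Sobolev inequality on unit cubes gives
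$$\int Z^{q-1}\nu\le C\sum_{Q\in\D_0}\|Z\|_{L^\infty(Q)}^q\le C\|Z\|_{W^{2,q}}^q\le C\|h\|_q^q.$$
This proves (\ref{goal}).\qed

We turn to the counterexamples. Their building blocks are the Cantor sets familiar from capacity theory \cite[Section 5.3]{AH}.

\begin{lem}\label{cantor}
For each $a\in\A_N$ there are sets $[0,1]^N=K_0\supset K_1\supset\cdots$, where $K_j$ is a non-empty union of cubes of $\D_j$, such that for $j\ge1$
$$|K_j|\le\tfrac12|K_{j-1}|,\qquad a_j|K_j|\le2\cdot4^{-j\gamma q'},\qquad \|G*\one_{K_j}\|_\infty\le C|K_j|.$$
The constant $C$ depends only on $N$.
\end{lem}
{\sc Proof.} If $N=1$, then $G$ is bounded and we take $K_j=[0,2^{-j}]$.

Let $N\ge2$. Put $a_0=1$ and $\alpha_j=\sup_{k\ge0}2^{-|j-k|}a_k$ for $j\ge0$. Then $\alpha_0=1$, $\alpha_j\ge a_j$, $\sum_{j\ge0}\alpha_j\le6$ and $\frac12\le\alpha_{j+1}/\alpha_j\le2$. If $N=2$, the sequence $(\alpha_j)$ is non-increasing. Hence the integers
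$$k_j=j(N-2)+\lceil\log_2(1/\alpha_j)\rceil$$
satisfy $k_0=0$ and $0\le k_{j+1}-k_j\le N-1$. Form $K_{j+1}$ by keeping $2^{k_{j+1}-k_j}$ of the $2^N$ children of each cube of $K_j$. Then $|K_j|=2^{k_j-jN}\le2\cdot4^{-j}/\alpha_j$, and the first two assertions follow.

Let $\rho=\one_{K_n}/|K_n|$. For every $j\ge0$, whether $j\le n$ or $j>n$, and every $Q\in\D_j$, we have $\int_Q\rho\le2^{-k_j}\le\alpha_j2^{-j(N-2)}$. Since
$$G(x)\le C+C\sum_{j\ge0}2^{j(N-2)}\one_{\{|x|\le2^{-j}\}},$$
we obtain $G*\rho\le C+C\sum_{j\ge0}\alpha_j\le C$.\qed

\begin{prop}\label{lower}
Suppose that the modulus $\om$ does not satisfy $C(N,q)$. Then there are a compactly supported $0\le W\in L^1(\R^N)$, $m\in\M(W,\om)$ and $f\in C([0,T];L^q)$ such that (\ref{sch}) has no solution in $W^{1,1}(0,T;L^q)$.
\end{prop}
{\sc Proof.} We choose $d_j$, $W$ and $h$ for which the square function in Proposition \ref{nec} is not in $L^q$.

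\emph{The coefficients.} Let $\eps_j=\min(4^{j\gamma}\om(t_j),j)$. Then $[\eps]=\infty$. Otherwise Lemma \ref{seq} would give $\eps_j<j$ for large $j$, so that the truncation changes only finitely many terms, and $C(N,q)$ would hold.

Let $J=\{j:\eps_j=\eps_j^*\}$ and $\eta=\eps\one_J$. For each $k$ the supremum defining $\eps_k^*$ is attained at some $j$. The triangle inequality shows that $j\in J$. Thus $\eps\le\eta^*$, and $[\eta]=\infty$ by Lemma \ref{seq}. Put $d_j=4^{-j\gamma}\eta_j\le\om(t_j)$. For $j<k$ in $J$, the choice of $\delta$ gives
$$d_k\le2^{-\delta(k-j)}d_j,\qquad d_j/t_j\le2^{-\delta(k-j)}d_k/t_k.$$
Summing geometric series, we find
$$\sum_{t_j\le r}d_j\le C\sup_{t_j\le r}\om(t_j)\le C\om(r),\qquad\sum_{t_j>r}\frac{d_j}{t_j}\le C\sup_{t_j>r}\frac{\om(t_j)}{t_j}\le C\frac{\om(r)}r.$$
So (\ref{adm}) holds.

\emph{The potential.} For each $l\ge1$ choose $a^{(l)}\in\A_N$ and $n_l$ such that
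\begin{equation}\label{big}
\sum_{j\le n_l}\eta_j^q\big(a_j^{(l)}\big)^{q-1}\ge4^{lq}.
\end{equation}
Let $K_j^{(l)}$ be the sets given by Lemma \ref{cantor}, and let $\rho_l$ be the indicator function of $K_{n_l}^{(l)}$ normalized to have integral $1$. Define
$$W=\kappa\sum_{l\ge1}2^{-l}\rho_l,$$
with $\kappa>0$ so small that $G*W\le1/4$. This is an integrable function supported in $[0,1]^N$.

Take $h(x)=e^{-\sigma|x|^2}$, with $\sigma>0$ so small that $G*h\ge3/4$ on $[0,1]^N$. Let $U$ and $y_j$ be as in Proposition \ref{nec}. By domination, $U\le1$ and $|y_j|\le G*W\le1/4$. Moreover $U=G*h-\frac12G*(WU)\ge1/2$ on $[0,1]^N$. By Lemma \ref{Y}(iii),
\begin{equation}\label{yj}
(i\tau_j+1-\Delta)y_j=W(U-y_j)
\end{equation}
in the sense of distributions. The real part of the right-hand side is at least $W/4$.

\emph{The lower bound.} Suppose that $g=(\sum_j|d_j\tau_jy_j|^2)^{1/2}$ belongs to $L^q$. Fix $l$, write $K_j=K_j^{(l)}$, and let $j\le n_l$. Let $E_j$ be the union of the triples of the cubes of $K_j$, and put $s_j=3^N|K_j|\ge|E_j|$. Choose $\chi\in C_c^\infty$ supported in $E_j$, with $0\le\chi\le1$, $\chi=1$ on $K_j$ and $|\Delta\chi|\le C4^j$. Testing (\ref{yj}) against $\chi$ gives
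$$\frac\kappa4\,2^{-l}\le\frac14\int W\chi\le C\tau_j\int_{E_j}|y_j|.$$
Hence $\int_{E_j}g\ge c\,2^{-l}d_j$, with $c$ independent of $j$ and $l$.

Let $\Lambda(s)=s^{-1}\sup_{|E|\le s}\int_Eg$. Hardy's inequality, applied to the decreasing rearrangement of $g$, gives $\|\Lambda\|_{L^q(0,\infty)}\le q'\|g\|_q$. The intervals $(s_j,2s_j)$ are disjoint, and on the $j$-th one $\Lambda\ge c\,2^{-l}d_j/|K_j|$. By Lemma \ref{cantor} and (\ref{big}),
$$\|g\|_q^q\ge c\,2^{-lq}\sum_{j\le n_l}d_j^q|K_j|^{1-q}\ge c\,2^{-lq}\sum_{j\le n_l}\eta_j^q\big(a_j^{(l)}\big)^{q-1}\ge c\,2^{lq}.$$
This is impossible for large $l$.\qed

We arrive at the main result.

\begin{teo}\label{main}
Let $N\ge1$ and $1<p,q<\infty$, and let $\om$ be a modulus. The following are equivalent.
\begin{itemize}
\item[(i)] $-\Delta+m\in MR(p,q)$ for every $0\le W\in L^1_{loc}(\R^N)$ and every $m\in\M(W,\om)$.
\item[(ii)] $\om$ satisfies $C(N,q)$.
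\end{itemize}
In particular, for $\om(r)=r^\beta$ with $0\le\beta\le1$, (i) is equivalent to (\ref{holder}).
\end{teo}
{\sc Proof.} By Proposition \ref{lower}, (i) implies (ii). Assume (ii). Lemma \ref{seq} gives $\om(t_j)\le Cj4^{-j\gamma}$, so $\om(r)=O(r^{\gamma/2})$ as $r\to0$. Propositions \ref{upper} and \ref{suff}, applied to $c_1W$, now give (i).\qed

\noindent{\bf Example.} Let $\om(r)=r^\gamma|\log r|^\lambda$ near $0$. Statement (i) of the theorem holds exactly in the following ranges:
$$\begin{array}{c|ccc}
 & N=1 & N=2 & N\ge3\\ \hline
q<2 & \lambda<-1/q & \lambda<1-2/q & \lambda<1-2/q\\
q\ge2 & \lambda<-1/q & \lambda\le1-2/q & \lambda\le0
\end{array}$$
For $q>2$ the plane thus admits a logarithmic loss which is not allowed in higher dimensions.

\section{Other operators}
In \cite[Section 5]{OS} the Laplacian is replaced by operators with Gaussian heat kernel bounds on subsets of doubling spaces. Our method needs neither a kernel nor a metric.

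\begin{teo}\label{general}
Let $A$ be a sub-Markovian operator on a $\sigma$-finite measure space, $W$ a potential and $\om$ a modulus. Assume that
$$\om(r)=O(r^{1/q'})\ \text{ if }q\ge2,\qquad\int_0^1\Big(\frac{\om(r)}{r^{1/q'}}\Big)^{\frac q{2-q}}\frac{dr}r<\infty\ \text{ if }q<2.$$
Then $A+m\in MR(p,q)$ for every $m\in\M(W,\om)$ and every $1<p<\infty$. Conversely, if the conclusion holds for all $A$ and $W$, then $\om$ satisfies this assumption.
\end{teo}
{\sc Proof.} The assumption is $C(3,q)$. In the proof of Proposition \ref{upper}, the initial reduction and the case $N\ge3$ use only that $A$ is sub-Markovian. Hence (\ref{S}) holds for $c_1W$, and Proposition \ref{suff} applies as before. The converse is Proposition \ref{lower} with $N=3$.\qed

Theorems \ref{fixed} and \ref{general} cover real symmetric elliptic operators in divergence form on arbitrary open sets, with Dirichlet or Neumann conditions. They also cover Laplace--Beltrami operators without curvature assumptions, the fractional Laplacians $(-\Delta)^s$ with $0<s<1$, and Laplacians on weighted graphs. For each of these, H\"older continuity of order $1/2$ in (\ref{hyp}) gives maximal $L^p$--$L^2$ regularity.

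\begin{thebibliography}{99}
\bibitem{AO} M. Achache, E. M. Ouhabaz, Lions' maximal regularity problem with $H^{1/2}$-regularity in time, \emph{J. Differential Equations} 266 (2019), 3654--3678.
\bibitem{AT} P. Acquistapace, B. Terreni, A unified approach to abstract linear nonautonomous parabolic equations, \emph{Rend. Sem. Mat. Univ. Padova} 78 (1987), 47--107.
\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AM} W. Arendt, S. Monniaux, Maximal regularity for non-autonomous Robin boundary conditions, \emph{Math. Nachr.} 289 (2016), 1325--1340.
\bibitem{AB} P. Auscher, B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, \emph{Ann. Inst. Fourier} 57 (2007), 1975--2013.
\bibitem{CMS} A. Carbonaro, G. Metafune, C. Spina, Parabolic Schr\"odinger operators, \emph{J. Math. Anal. Appl.} 343 (2008), 965--974.
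\bibitem{Co} M. Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} 117 (1983), 267--283.
\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh, A. Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, \emph{J. Austral. Math. Soc. Ser. A} 60 (1996), 51--89.
\bibitem{DZ} D. Dier, R. Zacher, Non-autonomous maximal regularity in Hilbert spaces, \emph{J. Evol. Equ.} 17 (2017), 883--907.
\bibitem{F1} S. Fackler, J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 699--709.
\bibitem{F2} S. Fackler, Nonautonomous maximal $L^p$-regularity under fractional Sobolev regularity in time, \emph{Anal. PDE} 11 (2018), 1143--1169.
\bibitem{FS} C. Fefferman, E. M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971), 107--115.
\bibitem{HO} B. H. Haak, E. M. Ouhabaz, Maximal regularity for non-autonomous evolution equations, \emph{Math. Ann.} 363 (2015), 1117--1145.
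\bibitem{HM} M. Hieber, S. Monniaux, Pseudo-differential operators and maximal regularity results for non-autonomous parabolic equations, \emph{Proc. Amer. Math. Soc.} 128 (2000), 1047--1053.
\bibitem{Ka} T. Kato, $L^p$-theory of Schr\"odinger operators with a singular potential, in \emph{Aspects of Positivity in Functional Analysis}, North-Holland, 1986, 63--78.
\bibitem{La} D. Lamberton, \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$, \emph{J. Funct. Anal.} 72 (1987), 252--262.
\bibitem{Ni} L. Niebel, Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint, arXiv:2608.11194.
\bibitem{O1} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.
\bibitem{O2} E. M. Ouhabaz, Maximal regularity for non-autonomous evolution equations governed by forms having less regularity, \emph{Arch. Math.} 105 (2015), 79--91.
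\bibitem{OS} E. M. Ouhabaz, C. Spina, Maximal regularity for non-autonomous Schr\"odinger type equations, \emph{J. Differential Equations} 248 (2010), 1668--1683; arXiv:0906.2294.
\bibitem{PS} P. Portal, \v{Z}. \v{S}trkalj, Pseudodifferential operators on Bochner spaces and an application, \emph{Math. Z.} 253 (2006), 805--819.
\bibitem{Sa} E. Sawyer, Boundedness of classical operators on classical Lorentz spaces, \emph{Studia Math.} 96 (1990), 145--158.
\bibitem{Sh} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995), 513--546.
\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978), 377--385.
\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.
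\end{thebibliography}

\end{document}
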